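\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\1}{\mathbf 1}

\begin{document}
\title[Comparison theorems without commutation]{Volume and distance comparison from the generalized curvature dimension inequality alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baudoin, Bonnefont, Garofalo and Munive obtained global volume and distance estimates for subelliptic operators from the generalized curvature dimension inequality and three further hypotheses, one of which is a commutation identity between the horizontal and the vertical gradients. We remove all three, and we need the inequality only for small values of its parameter. The Poincar\'e and parabolic Harnack inequalities and a precompactness theorem follow in the same generality. The enlarged class contains operators of arbitrary step, some of which violate the Li--Yau bound on the volume growth.
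\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper shows that the generalized curvature dimension inequality of Baudoin and Garofalo \cite{BG} controls, by itself, the volume of sub-Riemannian balls and the sub-Riemannian distance.

We first recall what is known. Let $L$ be a subelliptic diffusion operator on a manifold $\M$, symmetric for a measure $\mu$, with carr\'e du champ $\Gamma$ and complete control distance $d$. For H\"ormander operators, Nagel, Stein and Wainger \cite{NSW} proved that, on compact sets, $\mu$ is doubling and $d$ is bounded by a power of a Riemannian distance. Global statements require a curvature assumption. The one proposed in \cite{BG} involves a second form $\Gamma^Z$, which measures vertical derivatives, and reads
\begin{equation}\label{CD}
\Gamma_2(f)+\nu\Gamma_2^Z(f)\ge\frac1n(Lf)^2+\Big(\rho_1-\frac\kappa\nu\Big)\Gamma(f)+\rho_2\Gamma^Z(f).
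\end{equation}
It is used there together with the following hypotheses.
\begin{itemize}
\item[(H.1)] There are $h_j\in C_0^\infty(\M)$ increasing to $1$ with $\|\Gamma(h_j)+\Gamma^Z(h_j)\|_\infty\to0$.
\item[(H.2)] $\Gamma(f,\Gamma^Z(f))=\Gamma^Z(f,\Gamma(f))$ for all smooth $f$.
\item[(H.3)] The heat semigroup satisfies $P_t1=1$, and $(\Gamma+\Gamma^Z)(P_tf)$ is bounded on $[0,T]\times\M$ for all $T>0$ and $f\in C_0^\infty(\M)$.
\end{itemize}
Write $d_\tau$ for the control distance of $\Gamma+\tau^2\Gamma^Z$.

\begin{theorem}[Baudoin--Bonnefont--Garofalo--Munive, \cite{BBGM}]\label{T:old}
Assume \eqref{CD} for all $\nu>0$, and assume {\rm (H.1), (H.2), (H.3)}. Then
\[
\mu(B(x,2r))\le C_1e^{C_2r^2}\mu(B(x,r)),\qquad d\le C(\tau)\max\{d_\tau,\sqrt{d_\tau}\},
\]
where the constants depend on $\M$ only through $\rho_1,\rho_2,\kappa,n$.
\end{theorem}

For $\rho_1\ge0$ the doubling property and the Poincar\'e inequality had been established in \cite{BBG}. The restrictive hypothesis is (H.2). It is an exact identity, which holds for totally geodesic Riemannian foliations but is destroyed by small perturbations. It is what allows one to apply \eqref{CD} to $\ln P_tf$, and so the Li--Yau and reverse logarithmic Sobolev inequalities behind Theorem \ref{T:old} depend on it.

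Without (H.2), F.-Y. Wang \cite{W} and Grong and Thalmaier \cite{GT} obtained $L^2$ gradient bounds and reverse Poincar\'e inequalities, but both papers return to (H.2) for their logarithmic estimates. Recently Baudoin and Yang \cite{BY}, extending \cite{BW}, showed that under curvature bounds the horizontal Laplacian of a general foliation satisfies
\begin{equation}\label{BY}
\Gamma_2(f)+\nu\Gamma_2^Z(f)\ge\frac1n(Lf)^2+\Big(\rho_1-\frac\kappa\nu\Big)\Gamma(f)+(\rho_2-\rho_3\nu-\rho_4\nu^2)\Gamma^Z(f),\qquad\nu>0,
\end{equation}
where $\Gamma^Z(f)$ is the squared length of the vertical gradient. They derived gradient estimates, stochastic completeness, and a comparison theorem for the Riemannian distance $d_R$. To our knowledge, neither conclusion of Theorem \ref{T:old} has been deduced from \eqref{CD} or \eqref{BY} alone. In the setting of foliations our results take the following form.

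\begin{theorem}\label{T:fol}
Let $\M$ be a complete Riemannian manifold with a foliation whose horizontal bundle is bracket generating. If \eqref{BY} holds with $\rho_2>0$, there are $C$ and $N$, depending only on the constants in \eqref{BY}, such that:
\begin{enumerate}
\item (Distance comparison) $d\le C\max\{d_R,\sqrt{d_R}\}$ on $\M\times\M$.
\item (Volume comparison) $\mu(B(x,R))\le C(R/r)^Ne^{CR}\mu(B(x,r))$ for $x\in\M$ and $0<r\le R$.
\end{enumerate}
\end{theorem}

The general statements, Theorems \ref{T:vol}--\ref{T:PI}, involve no foliation, and $\Gamma+\Gamma^Z$ may even be degenerate. They cover operators of any step for which no choice of $\Gamma^Z$ satisfies both \eqref{CD} and (H.2). These examples also show that the estimates of \cite{BBGM} cannot simply be carried over. Under (H.1)--(H.3) and $\rho_1=0$, the Li--Yau inequality bounds the volume growth by $R^D$, where $D=n(1+\frac{3\kappa}{2\rho_2})$; see \cite[Proposition 1]{BBGM}. Under \eqref{CD} alone this bound is false. The exponent that we obtain instead is $c\,n^{1+\kappa/\rho_2}$, with $c$ depending on $\kappa/\rho_2$. We do not know the best exponent.

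Our method replaces the Li--Yau inequality by a barrier. It starts from the Riccati inequality along the geodesics of $d_\tau$, which underlies the sub-Laplacian comparison theorems of \cite{BGKT,BY}. This does not suffice, since the function $d_\tau(x,\cdot)$ is useless as a barrier at points where its gradient is vertical. We therefore let $\tau$ decrease \emph{along the curve}. The terms that (H.2) would cancel are then removed by applying \eqref{CD} with two different values of $\nu$ to two different functions. Testing a $\Gamma_2$ inequality on functions of a given function is an idea of Bakry \cite{Ba}.

Section 2 contains the framework and the main results. The barrier is built in Section 3. It gives a doubling property for an auxiliary distance in Section 4. In Section 5 we compare that distance with $d$ and complete the proofs of the two comparison theorems. Section 6 treats the Poincar\'e and Harnack inequalities, Section 7 the examples, and Section 8 precompactness.

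\section{The curvature dimension inequality and main results}

We work in the framework of \cite{BBGM}, without (H.1)--(H.3). Thus $\M$ is a connected smooth manifold with a smooth positive measure $\mu$. The operator $L$ is a second order diffusion operator with smooth coefficients, with $L1=0$, which is symmetric and non-positive on $C_0^\infty(\M)$ and locally subelliptic in the sense of \cite{FP}. We set $\Gamma(f,g)=\frac12(L(fg)-fLg-gLf)$, and $\Gamma^Z(f,g)$ is a smooth non-negative symmetric bilinear form in $df,dg$. As usual $\Gamma(f)=\Gamma(f,f)$, and
\[
\Gamma_2(f)=\tfrac12L\Gamma(f)-\Gamma(f,Lf),\qquad\Gamma_2^Z(f)=\tfrac12L\Gamma^Z(f)-\Gamma^Z(f,Lf).
\]

An absolutely continuous curve $\gamma$ is subunit for a form $G$ if $|\frac d{dt}f(\gamma(t))|^2\le G(f)(\gamma(t))$ a.e., for all smooth $f$. Its length is the length of its interval of definition. Minimizing the length for $G=\Gamma+\tau^2\Gamma^Z$ defines $d_\tau$. We put $d=d_0$ and denote its open balls by $B(x,r)$. \emph{We assume throughout that $(\M,d)$ is complete.}

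The following facts are standard in this framework (\cite{FP}, \cite[Sections 2 and 3]{BBGM}). Locally, $d$ is at most a multiple of a positive power of a Riemannian distance. Hence $d$ induces the topology of $\M$ and, being a complete length distance, has relatively compact balls. One has
\begin{equation}\label{dual}
d(x,y)=\sup\{g(y)-g(x):\ g\in C^\infty(\M),\ \Gamma(g)\le1\}.
\end{equation}
The Friedrichs extension of $L$ generates a symmetric sub-Markov semigroup $P_t$, and weak solutions of $\partial_tu=Lu$ are smooth.

\begin{definition}
Let $\rho_1\in\R$, $\rho_2>0$, $\kappa\ge0$, $1\le n<\infty$ and $0<\nu_0\le\infty$. We say that $CD_{\nu_0}(\rho_1,\rho_2,\kappa,n)$ holds if \eqref{CD} is satisfied for all $f\in C^\infty(\M)$ and all real $\nu$ with $0<\nu\le\nu_0$. We then write
\[
k=\frac\kappa{\rho_2},\qquad K=\max(-\rho_1,0)+\frac{\rho_2}{\nu_0}.
\]
\end{definition}

The inequality of \cite{BG,BBGM} is the case $\nu_0=\infty$. Since $n$ can always be increased, $n\ge1$ is no restriction. Our main results are the following.

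\begin{theorem}\label{T:vol}
Assume $CD_{\nu_0}(\rho_1,\rho_2,\kappa,n)$. There are constants $C=C(n,k)$ and $N=c(k)\,n^{1+k}$ such that, for $x\in\M$ and $0<r\le R$,
\[
\mu(B(x,R))\le C\Big(\frac Rr\Big)^Ne^{C\sqrt K\,R}\,\mu(B(x,r)).
\]
\end{theorem}

\begin{theorem}\label{T:dist}
Assume $CD_{\nu_0}(\rho_1,\rho_2,\kappa,n)$. There is $C=C(n,k)$ such that, for $x,y\in\M$ and $\tau>0$, with $\bar\tau=\tau/\sqrt{\rho_2}$,
\[
d(x,y)\le C\Big(\sqrt{\bar\tau\,d_\tau(x,y)}+(1+\bar\tau\sqrt K)\,d_\tau(x,y)\Big).
\]
In particular, all the distances $d_\tau$ are complete.
\end{theorem}

\begin{theorem}\label{T:PI}
Assume $CD_{\nu_0}(\rho_1,\rho_2,\kappa,n)$. There is $C=C(n,k)$ such that every ball $B=B(x,r)$ with $Cr\sqrt K\le1$ satisfies
\[
\inf_{a\in\R}\int_B|g-a|^2d\mu\le Cr^2\int_B\Gamma(g)\,d\mu,\qquad g\in C^\infty(\M).
\]
Moreover, every solution $u\ge0$ of $\partial_tu=Lu$ in $(0,4r^2)\times B(x,2r)$ satisfies
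\[
\sup_{(r^2,2r^2)\times B}u\le C\inf_{(3r^2,4r^2)\times B}u.
\]
\end{theorem}

When $\rho_1\ge0$ and $\nu_0=\infty$ we have $K=0$, and all three statements are scale invariant. Hyperbolic space shows that the order $\sqrt K R$ in Theorem \ref{T:vol} is optimal. (Passing from $e^{CR^2}$ to $e^{CR}$ is a routine covering argument; the substance of the theorem lies at scales $R\sqrt K\le1$.) Theorem \ref{T:fol} is a special case of Theorems \ref{T:vol} and \ref{T:dist}, because \eqref{BY} implies $CD_{\nu_0}(\rho_1,\rho_2/2,\kappa,n)$ for small $\nu_0$, and $d_1=d_R$.

In Sections 3--6 we assume the hypothesis of these theorems, and we replace $\Gamma^Z$ by $\rho_2\Gamma^Z$, which turns $\tau$ into $\bar\tau$. With the notation $Q_\nu=\Gamma_2+\nu\Gamma_2^Z$ we then have
\begin{equation}\label{CDn}
Q_\nu(f)\ge\frac1n(Lf)^2-\Big(K+\frac k\nu\Big)\Gamma(f)+\Gamma^Z(f)\qquad\text{whenever }\nu>0,\ K\nu\le1.
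\end{equation}
We put $b=1+k$. The letters $C,A,A_1,\dots$ denote constants that depend only on $n$ and $k$.

We shall use the auxiliary distance
\[
\delta(x,y)=\inf\{r>0:\ d_r(x,y)\le r\},\qquad U(x,r)=\{y:\ \delta(x,y)<r\}.
\]
From the definition of $d_\tau$,
\begin{equation}\label{scal}
d_r\le d_a\le\frac ra\,d_r,\qquad0<a\le r.
\end{equation}
It follows that $\delta$ satisfies the triangle inequality, and that $\delta(x,y)<r$ implies $d_r(x,y)<r$. Moreover $\min(d_1,1)\le\delta\le d$, and $d_1$ locally dominates a multiple of a Riemannian distance. So $\delta$ is a distance inducing the topology of $\M$. In the absence of (H.1) we do not yet know that its balls are relatively compact. This will be proved in Section 5, and until then all arguments are local.

\section{A sub-Laplacian comparison theorem}

\subsection{A Riccati inequality}
The following computation takes the place of (H.2).

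\begin{lemma}\label{L:ric}
Let $\nu$ be a smooth positive function of one variable with $10K\nu\le1$, and let $\ell=-\nu'/(2\nu)$. Let $\psi$ be a smooth solution, on an open subset of $\M$, of
\begin{equation}\label{eik}
\Gamma(\psi)+\nu(\psi)\Gamma^Z(\psi)=1.
\end{equation}
Evaluate $\nu,\ell$ at $\psi$, and write $g'=\Gamma(\psi,g)+\nu\Gamma^Z(\psi,g)$, so that $\psi'=1$. Put
\[
h=\Gamma(\psi),\qquad w=L\psi,\qquad W=w-2\ell h.
\]
Then, for every $V\ge1/2$,
\begin{equation}\label{ric}
W'\le\ell(1-h)W-\frac{w^2}n-\frac{1-h}\nu+h\Big[K+\frac k\nu\Big(1+\frac4V\Big)+V\ell^2-(1+h)\ell'\Big].
\end{equation}
If \eqref{CDn} holds only up to an error $E(df)$, then \eqref{ric} holds up to the error $E(d\psi)$.
\end{lemma}

\begin{proof}
Let $v=\Gamma^Z(\psi)=(1-h)/\nu$, and set
\[
X=\Gamma(\psi,h),\qquad X^Z=\nu\big(2\Gamma(\psi,v)-\Gamma^Z(\psi,h)\big).
\]
Applying $\Gamma(\psi,\cdot)$ to \eqref{eik} gives $\nu\Gamma(\psi,v)=2\ell h(1-h)-X$. Since $\nu\Gamma^Z(\psi,h)=h'-X$, we get
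\begin{equation}\label{XZ}
X^Z=4\ell h(1-h)-X-h'.
\end{equation}
Applying $\frac12L$ to \eqref{eik} gives $Q_\nu(\psi)+w'+\nu'\Gamma(\psi,v)+\frac v2(\nu'w+\nu''h)=0$. As $\nu''=(4\ell^2-2\ell')\nu$, this reads
\begin{equation}\label{wp}
w'=-Q_\nu(\psi)-2\ell X+\ell(1-h)w+(2\ell^2+\ell')h(1-h).
\end{equation}

Fix a point $z$, and for $a\in\R$ let $f_a=\psi+\frac a2(\psi-\psi(z))^2$. At $z$ the chain rule gives $df_a=d\psi$, $Lf_a=w+ah$, and
\[
\Gamma_2(f_a)=\Gamma_2(\psi)+aX+a^2h^2,\qquad\nu\Gamma_2^Z(f_a)=\nu\Gamma_2^Z(\psi)+aX^Z+a^2h(1-h).
\]
Choose
\[
\lambda=(1+V)^{-1/2},\quad\alpha=\frac{1+\lambda}2,\quad\beta=\frac{1-\lambda}2,\quad a_1=\frac{2\ell\beta}\lambda,\quad a_2=-\frac{2\ell\alpha}\lambda.
\]
Then $\alpha+\beta=1$, $\alpha/\beta<10$, $\alpha^2/\beta+\beta^2/\alpha=1+4/V$, and
\[
\alpha a_1+\beta a_2=0,\quad\alpha a_1^2+\beta a_2^2=V\ell^2,\quad\beta a_1+\alpha a_2=-2\ell,\quad\beta a_1^2+\alpha a_2^2=(V+4)\ell^2.
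\]
Consider $\Sigma=\alpha Q_{\nu\beta/\alpha}(f_{a_1})+\beta Q_{\nu\alpha/\beta}(f_{a_2})$ at $z$. In this sum $\Gamma_2$ carries the weights $(\alpha,\beta)$, while $\nu\Gamma_2^Z$ carries the weights $(\beta,\alpha)$. Hence, by \eqref{XZ},
\begin{align*}
\Sigma&=Q_\nu(\psi)+V\ell^2h^2-2\ell X^Z+(V+4)\ell^2h(1-h)\\
&=Q_\nu(\psi)+2\ell X+2\ell h'-4\ell^2h(1-h)+V\ell^2h.
\end{align*}
We insert this in \eqref{wp}. In $W'=w'-2\ell h'-2\ell'h$ both $X$ and $h'$ cancel, and we find
\[
W'=-\Sigma+\ell(1-h)W+V\ell^2h-\ell'h(1+h).
\]
On the other hand, \eqref{CDn} and the convexity of the square give
\[
\Sigma\ge\frac{w^2}n-\Big[K+\frac k\nu\Big(1+\frac4V\Big)\Big]h+\frac{1-h}\nu.
\]
This proves \eqref{ric}. The last assertion holds because $df_a=d\psi$ at $z$.
\end{proof}

\subsection{Choice of the vertical scale}
Let $\xi_0=12\sqrt{bn}$, $\xi_1=24\sqrt b$ and $c_0=8\xi_1^2$. For $0\le\sigma\le\xi_0-1$ put $\xi=\xi_0-\sigma$ and
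\[
p=b\Big(\frac1\xi+\frac{c_0}{\xi^2}+\frac1{\xi_0}\Big),\qquad q=\xi-2-\frac{\xi^2}{4\xi_0},\qquad\tau=\frac12\exp\Big(-\int_0^\sigma p\Big),\qquad t=\int_0^\sigma\tau.
\]
Let $t_1$ and $T$ be the values of $t$ at $\xi=2$ and $\xi=1$. We regard all these quantities as functions of $t\in[0,T]$. A prime denotes $d/dt$, and a dot denotes $d/d\sigma=\tau\,d/dt$. We shall use Lemma \ref{L:ric} with $\nu=\tau^2$, so that $\ell=p/\tau$. Note that $q<0$ on $[t_1,T]$ and that
\begin{equation}\label{shell}
T-t_1\ge\tau(T)\ge\tfrac12e^{-b(c_0+1)}\xi_0^{-b}.
\end{equation}

\begin{lemma}\label{L:prof}
We have $\tau^2\ell'\ge p^2$ and $\dot q\ge\tau^2-1$. Moreover, for $V=\max(\frac12,2\sqrt b/p)$,
\[
b+\frac{4k}V+(V-1)p^2\le pq.
\]
\end{lemma}

\begin{proof}
First, $\tau^2\ell'=\dot p+p^2$ and $\dot p\ge0$. Next, $p\ge1/\xi$ gives $\tau^2\le\tau\le\xi/(2\xi_0)=1+\dot q$.

For the last inequality, note that $q\ge\frac34\xi-2$. If $\xi\le\xi_1$, then $p\ge8b$ and $V=\frac12$, so the left side is at most $9b-p^2/2\le-2p\le pq$. Suppose that $\xi\ge\xi_1$. For either value of $V$ we have $4k/V+(V-1)p^2\le4\sqrt b\,p$. Moreover $q-4\sqrt b$ is at least $\xi-6\sqrt b-\xi^2/(4\xi_0)$, which in turn is at least $\xi/2$. Therefore
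\[
p(q-4\sqrt b)\ge b\Big(1-\frac{6\sqrt b}\xi-\frac\xi{4\xi_0}\Big)+b\Big(\frac{c_0}{\xi^2}+\frac1{\xi_0}\Big)\frac\xi2\ge b.\qedhere
\]
\end{proof}

\subsection{The arrival time}
Let $A>2\max(1,T)$; its value will be fixed in Proposition \ref{P:cut}. In the rest of this section $x\in\M$ and $S>0$ are such that
\begin{equation}\label{loc}
3KS\le1\quad\text{and}\quad U(x,A\sqrt S)\text{ is relatively compact.}
\end{equation}
For $0<s\le S$, call a curve $\gamma:[0,t']\to\M$, $t'\le T$, \emph{$s$-admissible} if $\gamma(0)=x$ and if at almost every time $t$ it is subunit for
\[
G_{s,t}=s\Gamma+s^2\tau(t)^2\Gamma^Z.
\]
Let $F(s,y)$ be the first time at which such a curve can reach $y$, with $F(s,y)=T$ if none does. Admissible curves stay in the compact set $\{\delta(x,\cdot)\le\max(1,T)\sqrt s\}$. The subunit condition, in its integrated form, passes to uniform limits. By the Arzel\`a--Ascoli theorem, $F$ is therefore lower semicontinuous, and it is attained by a curve when $F<T$.

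With $I(t)=\int_0^t\tau(t')dt'$ we have
\begin{equation}\label{mono}
F(s,z)\le F(s,y)+\frac{d(y,z)}{\sqrt s},\qquad s\mapsto s\,I(F(s,y))\ \text{is non-decreasing}.
\end{equation}
The first property follows by concatenation. For the second, let $s\le s'$ and define $\tilde t\ge t$ by $sI(\tilde t)=s'I(t)$. Then $d\tilde t/dt=s'\tau(t)/(s\tau(\tilde t))$ and $G_{s',t}\le(d\tilde t/dt)^2G_{s,\tilde t}$. So this change of time turns an $s'$-admissible curve into an $s$-admissible one, as long as $\tilde t\le T$.

We say that a smooth function $\varphi$ touches $F$ from below at a point if $\varphi\le F$ near that point, with equality at the point. Touching from above is defined likewise.

\begin{theorem}[Comparison theorem]\label{T:comp}
Let $0<s<S$ and $t=F(s,y)\in(t_1,T)$. If $\varphi$ touches $F$ from below at $(s,y)$, then at this point
\[
G_{s,t}(\varphi)=1,\qquad(L-\partial_s)\varphi\le2\ell(t)\,\Gamma(\varphi).
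\]
\end{theorem}

The point is that the right side vanishes with the horizontal gradient.

\begin{proof}
In this proof the constants $c$, and those implied by $O(\cdot)$, may depend on everything except $\ve$.

\emph{Step 1: regularization.} Let $\Gamma^R(f)=|df|^2$ for some Riemannian metric. Define $F_\ve\le F$ by using $\Gamma^Z+\ve\Gamma^R$ in place of $\Gamma^Z$; it also satisfies \eqref{mono}. The compactness argument above shows two things. For small $\ve$, all the new admissible curves stay in a fixed compact set (otherwise, stop them when they leave a compact neighborhood of the previous set and let $\ve\to0$). Also, $\liminf F_\ve(s_\ve,y_\ve)\ge F(s',y')$ whenever $\ve\to0$ and $(s_\ve,y_\ve)\to(s',y')$. After subtracting a fourth order term from $\varphi$, we may assume that the contact is strict. Then $F_\ve-\varphi$ has local minima at points $(s_\ve,y_\ve)\to(s,y)$, and $t_\ve=F_\ve(s_\ve,y_\ve)\to t$.

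In coordinates, let $a^{ij}$ and $R^{ij}$ be the coefficients of $\Gamma$ and $\Gamma^R$. Then
\[
\Gamma_2^R(f)=a^{ij}R^{lm}f_{il}f_{jm}+2a^{ij}(\partial_iR^{lm})f_{jl}f_m-R^{lm}f_m(\partial_la^{ij})f_{ij}+O(|df|^2).
\]
Oleinik's inequality \cite[Lemma 1.7.1]{OR} states that a smooth non-negative matrix $(a^{ij})$ satisfies, locally, $((\partial_la^{ij})H_{ij})^2\le c\,a^{ij}H_{im}H_{jm}$ for all symmetric $H$. With the Cauchy--Schwarz inequality it gives $\Gamma_2^R(f)\ge-c|df|^2$ on our compact set. There, \eqref{CDn} thus holds for $\Gamma^Z+\ve\Gamma^R$ and $\nu\le3S$, up to an error $O(\ve|df|^2)$.

We now write $L$, $\Gamma^Z$, $K$, $s$ for $s_\ve L$, $s_\ve^2(\Gamma^Z+\ve\Gamma^R)$, $s_\ve K$, $s/s_\ve$. This rescaling preserves the form of \eqref{CDn}, and it reduces us to $s_\ve=1$ and $K\le1/3$. In particular $10K\tau^2\le1$.

\emph{Step 2: a smooth upper support.} The form $G_{s,t}$ is now dual to a Riemannian metric $g_{s,t}$. The graphs of the $s$-admissible curves are the future directed causal curves of the Lorentzian metric $-dt^2+g_{s,t}$ issued from $(0,x)$. Let $\gamma:[0,t_\ve]\to\M$ realize $F_\ve(1,y_\ve)$. Its initial arcs are optimal too. No timelike curve joins $(0,x)$ to $(t_\ve,y_\ve)$, since $y_\ve$ could then be reached earlier.

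Recall that the endpoints of a causal curve can be joined by a timelike curve, unless it is a null geodesic with no interior point conjugate to an endpoint \cite[Propositions 4.5.10 and 4.5.12]{HE}. Following Calabi \cite{Ca}, we move the origin along $\gamma$. Let $\eta<t_1$ be the value of $t$ at $\sigma=\sqrt n/2$. Applying the recalled fact to the initial arcs, we see that the graph of $\gamma$ is a null geodesic on which no point with $\eta<t\le t_\ve$ is conjugate to $(\eta,\gamma(\eta))$.

For $s$ near $1$, let $\eta(s)$ be the time needed to run through the path $\gamma|_{[0,\eta]}$ at unit speed for $g_{s,t}$. It is smooth in $s$, and $\eta(1)=\eta$. Near each $(t,\gamma(t))$ with $\eta<t\le t_\ve$, the neighboring null geodesics issued from $(\eta(s),\gamma(\eta))$ sweep out a smooth null hypersurface. It is transverse to $\partial_t$, so it is the graph of a function $\psi(s,\cdot)$, smooth in all variables. By construction,
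\begin{equation}\label{eiks}
s\Gamma(\psi)+s^2\tau(\psi)^2\Gamma^Z(\psi)=1,\qquad\psi\ge F_\ve,\qquad\psi(1,\gamma(t))=F_\ve(1,\gamma(t))=t.
\end{equation}
For $s=1$ the derivative along $\gamma$ is the prime of Lemma \ref{L:ric}. The function $\psi-\varphi$ has a local minimum at $(1,y_\ve)$. So the first derivatives of $\psi$ and $\varphi$ agree there, and $L\varphi\le L\psi$.

We claim that $|d\psi|=O(1)$ along $\gamma$. Differentiating \eqref{eiks} in coordinates gives
\[
(\partial_i\psi)'=-\tfrac12(\partial_iG_{1,t})(d\psi,d\psi)+\ell(1-h)\partial_i\psi.
\]
The gradient of a non-negative function with bounded second derivatives is locally bounded by a multiple of its square root. Since $G_{1,t}(\psi)=1$, the first term on the right is thus $O(|d\psi|)$. The claim follows from Gronwall's lemma, because $d\psi=d\varphi$ at the endpoint. Consequently \eqref{ric} holds along $\gamma$ with an error $O(\ve)$.

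\emph{Step 3: integration.} Let $j=-\partial_s\psi$ at $s=1$. Differentiating \eqref{eiks} in $s$ gives $j'=\ell(1-h)j+1-h/2$. Put $Y_1=\tau W$ and $Y_2=\tau j$ along $\gamma$. From \eqref{ric} and $\tau^2\ell'\ge p^2$ we obtain, for all $V\ge1/2$,
\begin{align}
\dot Y_1&\le-phY_1-\frac{\tau^2w^2}n-1+h\Big[b+\frac{4k}V+(V-1)p^2+K\tau^2\Big]+O(\ve),\label{Y1}\\
\dot Y_2&=-phY_2+\tau^2(1-h/2).\label{Y2}
\end{align}

Take first $V=1$. Where $Y_1>0$ we have $\tau w\ge Y_1$, and so $\dot Y_1\le5b-Y_1^2/n$ for small $\ve$. This holds for $\sigma>\sqrt n/2$, and it forces $Y_1\le2\sqrt n+\sqrt{5bn}$ at $\sigma=\sqrt n$. Next, \eqref{mono} and \eqref{eiks} give $sI(\psi(s,\gamma(t)))\ge I(t)$ for $s\ge1$, with equality at $s=1$. Differentiating, we get $Y_2\le I(t)\le\sigma/4$. Hence $Y=Y_1+Y_2$ satisfies
\[
Y\le5\sqrt{bn}\le\tfrac34(\xi_0-\sqrt n)-2\le q\qquad\text{at }\sigma=\sqrt n.
\]

For $\sigma\ge\sqrt n$ take $V$ as in Lemma \ref{L:prof}, and add \eqref{Y1} and \eqref{Y2}. Since $K\le1/2$,
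\[
\dot Y\le-ph(Y-q)-1+\tau^2+O(\ve)\le-ph(Y-q)+\dot q+O(\ve).
\]
Therefore $Y\le q+O(\ve)$ up to the endpoint, where $q<0$. So at $(1,y_\ve)$,
\[
(L-\partial_s)\varphi-2\ell\,\Gamma(\varphi)\le W+j\le O(\ve),\qquad G_{1,t_\ve}(\varphi)=1.
\]
It remains to undo the rescaling and let $\ve\to0$.
\end{proof}

Only the following consequence is used later.

\begin{proposition}[Cut-off functions]\label{P:cut}
There are $A=A(n,k)$ and $N_0=c(k)n^{1+k}$ with the following property. Under \eqref{loc}, there is an upper semicontinuous function $\zeta:(0,S)\times\M\to[0,1]$ such that:
\begin{enumerate}
\item $\zeta(s,\cdot)=1$ on $U(x,\sqrt s/A)$, and $\zeta(s,\cdot)=0$ outside $U(x,A\sqrt s/2)$;
\item if $\varphi$ touches $\zeta$ from above at a point where $\zeta>0$, then at this point
\[
s(\partial_s-L)\varphi\le N_0\varphi,\qquad s\Gamma(\varphi)+s^2\Gamma^Z(\varphi)\le A.
\]
\end{enumerate}
\end{proposition}

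\begin{proof}
Fix a smooth function $\Phi_0$ on $(-\infty,1]$ which equals $1$ on $(-\infty,0]$, has negative derivative on $(0,1)$, and equals $(1-u)^2$ near $u=1$. Let $\theta=T-t_1$, $\Phi(t)=\Phi_0((t-t_1)/\theta)$ and $\zeta=\Phi(F)$.

On $[t_1,T]$ we have $p\le b(c_0+2)$, and hence $2\ell\theta\le c_1(k)$. Since $\Phi_0''+c_1\Phi_0'>0$ near $1$, there is $c_2(k)$ such that $\Phi_0''+c_1\Phi_0'\ge-c_2\Phi_0$. By \eqref{shell} we may take $N_0=c(k)n^{b}\ge c_2\theta^{-2}$, and then
\begin{equation}\label{Phi}
\Phi''+2\ell\Phi'\ge-N_0\Phi\qquad\text{on }[t_1,T].
\end{equation}

Let $r=\sqrt s\min(\tau(T),t_1)$. A point of $U(x,r)$ is joined to $x$ by a curve of length less than $r$ which is subunit for $\Gamma+r^2\Gamma^Z$. Run at speed $\sqrt s$, this curve is $s$-admissible and arrives before time $t_1$. Together with the bound on the range of admissible curves, this proves (1) for large $A$.

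Let $\varphi$ touch $\zeta$ from above at $(s,y)$. Suppose first that $t_1<F(s,y)<T$. Then $\chi=\Phi^{-1}(\varphi)$ touches $F$ from below. By Theorem \ref{T:comp}, \eqref{Phi} and $0\le s\Gamma(\chi)\le1$,
\[
s(L-\partial_s)\varphi=\Phi'\,s(L-\partial_s)\chi+\Phi''\,s\Gamma(\chi)\ge(\Phi''+2\ell\Phi')\,s\Gamma(\chi)\ge-N_0\varphi.
\]
Also $s\Gamma(\varphi)+s^2\Gamma^Z(\varphi)\le\tau(T)^{-2}\sup|\Phi'|^2\le A$ for large $A$.

Suppose now that $F(s,y)\le t_1$. The function $\Phi-1$ vanishes to infinite order at $t_1$, and $d$ is locally H\"older. So \eqref{mono} gives, in a chart and for $s'\le s$,
\[
\varphi(s',z)\ge\zeta(s',z)\ge1-O\big((s-s')^2+|z-y|^3\big).
\]
As $\varphi(s,y)=1$, we have $\partial_s\varphi\le0$, $d\varphi=0$ and $L\varphi\ge0$ at $(s,y)$. Thus (2) holds in this case too.
\end{proof}

\section{Volume doubling property}

Set $N=2N_0$ and $A_1=6A^2$. We call a pair $(x,R)$ \emph{regular} if $A_1R\sqrt K\le1$ and $U(x,A_1R)$ is relatively compact.

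\begin{theorem}\label{T:low}
Let $(x,R)$ be regular and $0<r\le R$. There is $t\in(0,4A^2R^2]$ such that
\begin{equation}\label{low}
P_t\1_{U(x,r)}\ge\Big(\frac r{A_1R}\Big)^N\qquad\text{on }U(x,R).
\end{equation}
Consequently,
\begin{equation}\label{dbl}
\mu(U(x,R))\le\Big(\frac{A_1R}r\Big)^N\mu(U(x,r)).
\end{equation}
\end{theorem}

\begin{proof}
Let $s_0=(r/A)^2$ and $S=(3AR)^2$, so that \eqref{loc} holds. Choose $\chi\in C_0^\infty(\M)$ with $\1_{U(x,r/2)}\le\chi\le\1_{U(x,r)}$. For $\ve>0$ consider, on $[s_0,S)\times\M$, the lower semicontinuous function
\[
P_{s-s_0}\chi+\frac\ve{S-s}-\Big(\frac{s_0}s\Big)^{N_0}\zeta.
\]
It is positive for $s=s_0$, for $s$ near $S$, and outside a compact subset of $\M$. Suppose that it takes a negative value. Then it has a minimum $-a<0$ at a point where $s>s_0$ and $\zeta>0$. The function
\[
\varphi=\Big(\frac s{s_0}\Big)^{N_0}\Big(P_{s-s_0}\chi+\frac\ve{S-s}+a\Big)
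\]
touches $\zeta$ from above there, and $s(\partial_s-L)\varphi>N_0\varphi$. This contradicts Proposition \ref{P:cut}.

Letting $\ve\to0$ we obtain $P_{s-s_0}\chi\ge(s_0/s)^{N_0}\zeta$. The choice $s=(2AR)^2$ gives \eqref{low}. To get \eqref{dbl}, integrate \eqref{low} and recall that $P_t$ is a contraction of $L^1(\mu)$.
\end{proof}

\section{Distance comparison theorem}

We begin with a local statement. Its proof adapts the gap filling argument by which Semmes deduced quasiconvexity from a Poincar\'e inequality; see \cite[Section 17]{Ch}.

\begin{proposition}\label{P:loc}
There is $A_3\ge6A_1$ such that $d(x,y)\le A_3\delta(x,y)$ whenever $A_3\delta(x,y)\sqrt K\le1$ and $U(x,A_3\delta(x,y))$ is relatively compact.
\end{proposition}

\begin{proof}
Fix a smooth function $g$ with $\Gamma(g)\le1$. We use the Davies--Gaffney inequality: if $E,E'$ have finite measure and $\Delta=\inf_{E'}g-\sup_Eg>0$, then
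\[
\int_{E'}P_t\1_E\,d\mu\le e^{-\Delta^2/(4t)}\sqrt{\mu(E)\mu(E')}.
\]
(For $\tilde g=\min((g-\sup_Eg)_+,\Delta)$, the norm $\|e^{\lambda\tilde g-\lambda^2t}P_t\1_E\|_2$ is non-increasing in $t$. Optimizing in $\lambda$ gives the inequality.)

Suppose that $\delta(z,z')<4r$ and that $(z,5r)$, $(z',5r)$ are regular. Take $E=U(z,r)$ and $E'=U(z',r)$. The integral above is symmetric in $E,E'$. We apply \eqref{low} with $R=5r$ to whichever of the two balls has the smaller measure. If $\Delta>0$, this gives
\[
(5A_1)^{-N}\le\exp\big(-\Delta^2/(400A^2r^2)\big).
\]
So in all cases $\Delta<A_2r$ for a constant $A_2$. In other words, there are points $z_1,z_1'$ with $\delta(z,z_1)<r$, $\delta(z_1',z')<r$ and
\[
g(z')-g(z)\le A_2r+\big(g(z_1)-g(z)\big)+\big(g(z')-g(z_1')\big).
\]

Let $A_3=\max(6A_1,2A_2)$ and $r=\delta(x,y)>0$. We apply this step to $(x,y)$, then to the two new pairs with $r/4$ in place of $r$, and so on. All the points produced lie in $U(x,3r)$, so the regularity assumptions are satisfied. After $i$ steps, $g(y)-g(x)$ is bounded by $A_2r(1+\frac12+\dots+2^{1-i})$ plus $2^i$ increments of $g$ between points at $\delta$-distance less than $4^{1-i}r$. Since $\Gamma(g)+\Gamma^Z(g)$ is bounded on $U(x,4r)$, each increment is $O(4^{-i})$. Letting $i\to\infty$ gives $g(y)-g(x)\le2A_2r$, and \eqref{dual} concludes the proof.
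\end{proof}

The next proposition is the reason why (H.1) is not needed.

\begin{proposition}\label{P:proper}
Every ball $U(x,r)$ is relatively compact.
\end{proposition}

\begin{proof}
Let $\varrho(x)>0$ be the supremum of the radii $r$ for which $U(x,r)$ is relatively compact. Suppose that $\varrho$ is finite at one point. Then it is finite everywhere and $1$-Lipschitz for $\delta$. Fix $x$, and write $r=\varrho(x)$ and $a=\min(r/4,K^{-1/2})/A_3$.

Given $z\in U(x,2r)$, join $x$ to $z$ by a curve of length less than $2r$ which is subunit for $\Gamma+4r^2\Gamma^Z$. Stop it at the first point where $\varrho=r/2$, if there is one. The resulting curve can be cut into at most $5r^2/a^2$ arcs of length at most $a^2/(2r)$. By \eqref{scal}, the ends of each arc are at $\delta$-distance at most $a$. By Proposition \ref{P:loc}, they are at $d$-distance at most $A_3a$. So the curve ends within $d$-distance $5A_3r^2/a$ of $x$.

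The ball $U(x,2r)$ is not relatively compact, whereas the balls of $d$ are. Hence some curve is stopped. This gives a point $x'$ with $\varrho(x')=r/2$ and $d(x,x')\le5A_3r^2/a$. The last bound equals $20A_3^2r$ once $r\le4K^{-1/2}$. By iteration we obtain a Cauchy sequence for $d$ along which $\varrho\to0$. This is impossible, since $d$ is complete and $\varrho$ is positive and continuous.
\end{proof}

Let $r_0=1/(A_3\sqrt K)\in(0,\infty]$. We now know that $(x,R)$ is regular for all $x$ and all finite $R\le r_0$, and that
\begin{equation}\label{equiv}
\delta(x,y)\le d(x,y)\le A_3\delta(x,y)\qquad\text{whenever }\delta(x,y)\le r_0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:dist}]
Let $\tau_1=\min(\tau,r_0)$ and $l=d_{\tau_1}(x,y)$. By \eqref{scal}, $l\le(\tau/\tau_1)d_\tau(x,y)$.

If $0<l\le\tau_1$, put $a=\sqrt{\tau_1l}$. Then $d_a(x,y)\le a$ by \eqref{scal}, and so $d(x,y)\le A_3a\le A_3\sqrt{\tau d_\tau(x,y)}$.

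If $l>\tau_1$, cut an almost minimizing curve for $d_{\tau_1}$ into at most $2l/\tau_1$ arcs of length at most $\tau_1$. Applying \eqref{equiv} to each arc gives $d(x,y)\le2A_3l\le2A_3(1+A_3\tau\sqrt K)d_\tau(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:vol}]
If $R\le r_0$, the result follows from \eqref{dbl}, since $B(x,R)\subset U(x,R)$ and $U(x,r/A_3)\subset B(x,r)$.

Let $R>r_0$ and $a=r_0/4$. For $\rho\ge r_0$, choose a maximal $2a$-separated set $\{x_i\}$ in $B(x,\rho-a)$. The balls $B(x_i,a)$ are disjoint subsets of $B(x,\rho)$. Since $d$ is a length distance, the balls $B(x_i,4a)$ cover $B(x,\rho+a)$. The first case therefore gives $\mu(B(x,\rho+a))\le C\mu(B(x,\rho))$. Starting from $\rho=\max(r,r_0)$, we reach $R$ in at most $R/a=4A_3\sqrt K R$ steps. If $r<r_0$, we also apply the first case to the radii $r$ and $r_0$.
\end{proof}

\section{Poincar\'e and Harnack inequalities}

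Bounds on $\Gamma(P_tf)$ that do not use (H.2) are proved in \cite{W,GT,BY}. We need a local version, free of (H.3). It follows from Bernstein's method if $\nu$ is allowed to vanish with the cut-off function.

\begin{lemma}\label{L:grad}
Let $3KS\le1$, and let $u$ be a smooth solution of $\partial_su=Lu$ on $[0,S]\times U(x,A\sqrt S)$ with $|u|\le1$. Then $\Gamma(u)(S/2,x)\le C/S$.
\end{lemma}

\begin{proof}
Write $h=\Gamma(u)$, $v=\Gamma^Z(u)$ and $\square=L-\partial_s$. Set
\[
\ve=\frac1{32b},\qquad\ve_1=\frac{\ve^2}{4A+2N_0+1},\qquad m(s)=s\Big(1-\frac sS\Big),\qquad\nu_*=\ve_1m\zeta^2.
\]
It suffices to show that $M=\sup(\nu_*h+\nu_*^2v+2bu^2)$ is at most $2b+1$.

Suppose that $M>2b$. Then $M$ is attained at a point $z_0$ of space-time where $\nu_*>0$. Near $z_0$ let $E=M-2bu^2>0$, and define a smooth function $\nu>0$ by
\begin{equation}\label{nu}
\nu h+\nu^2v=E.
\end{equation}
Then $\nu\ge\nu_*$ with equality at $z_0$, so $\sqrt{\nu/(\ve_1m)}$ touches $\zeta$ from above. By Proposition \ref{P:cut}, at $z_0$,
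\[
\square\nu\ge-\ve^2,\qquad\Gamma(\nu)+\nu\Gamma^Z(\nu)\le\ve^2\nu.
\]
Divide \eqref{nu} by $\nu^2$, apply $\frac12\square$, and multiply by $\nu^2$. Since $h\le E/\nu$, we obtain at $z_0$
\begin{align}
\nu Q_\nu(u)+2bh&=\Gamma(\nu,h)-\Big(\frac E\nu-\frac h2\Big)\square\nu+\Big(\frac{3E}\nu-h\Big)\frac{\Gamma(\nu)}\nu+\frac{8bu\,\Gamma(u,\nu)}\nu\notag\\
&\le\Gamma(\nu,h)+\frac{4\ve^2E+8b\ve\sqrt E}\nu.\label{bern}
\end{align}

To estimate $\Gamma(\nu,h)$, freeze the time and let $\phi=(u-u(z_0))(\nu-\nu(z_0))$, whose differential vanishes at $z_0$. Write $G_\lambda=\Gamma+\lambda\Gamma^Z$ for $\lambda\in\{\nu/2,3\nu/2\}$. The Leibniz rule gives, at $z_0$, $\Gamma_2(u,\phi)=\Gamma(\nu,h)$ and
\[
Q_\lambda(\phi)=hG_\lambda(\nu)+\Gamma(\nu)G_\lambda(u)+2\Gamma(u,\nu)G_\lambda(u,\nu)\le4G_\lambda(u)G_\lambda(\nu)\le9\ve^2E.
\]
By \eqref{CDn}, $Q_\lambda(u+a\phi)+bh/\lambda\ge v\ge0$ for all $a\in\R$. For $a=0$, the mean of these two quantities is $J=Q_\nu(u)+4bh/(3\nu)$. So $J\ge v$, and each of them is at most $2J$. Taking the discriminant in $a$, we get $Q_\lambda(u,\phi)^2\le18\ve^2EJ$. Since $\Gamma_2=\frac32Q_{\nu/2}-\frac12Q_{3\nu/2}$, it follows that
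\[
\Gamma(\nu,h)\le\ve\sqrt{72EJ}\le\frac{\nu J}2+\frac{36\ve^2E}\nu.
\]
Inserting this in \eqref{bern} yields
\[
\frac E{2\nu}\le\frac{\nu J}2+\frac{2b}3h\le\frac{40\ve^2E+8b\ve\sqrt E}\nu\le\frac{E+\sqrt E}{4\nu}.
\]
Thus $E\le1$ at $z_0$, and $M\le2b+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:PI}]
All radii below are at most a small multiple of $r_0$. Let $g$ be locally Lipschitz, and let $\operatorname{av}$ denote the mean value. Suppose that $g\le\alpha$ on $E_0$ and $g\ge\beta>\alpha$ on $E_1$, where $E_0,E_1\subset B=B(x,r)$ both have measure at least $\omega\mu(B)$. We claim that, for some $\Lambda=\Lambda(n,k)$,
\begin{equation}\label{cap}
(\beta-\alpha)^2\le\frac{Cr^2}\omega\operatorname{av}_{B(x,\Lambda^2r)}\Gamma(g).
\end{equation}

By truncation and scaling we may assume $\alpha=0$, $\beta=1$ and $0\le g\le1$. Let $\Omega=B(x,\Lambda^2r)$ and $S=\Lambda^2r^2$. Let $u_s$ be the evolution of $g$ under the Neumann semigroup of $\Omega$, that is, the semigroup of the closure of the form $\int_\Omega\Gamma(\cdot)\,d\mu$ on Lipschitz functions. Then $0\le u_s\le1$, the function $u$ solves the heat equation in $\Omega$, and the spectral theorem gives
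\[
\int_\Omega(u_S-g)^2d\mu\le S\int_\Omega\Gamma(g)\,d\mu.
\]
For large $\Lambda$, \eqref{equiv} shows that $U(y,A\sqrt S)\subset\Omega$ for all $y\in B$. Lemma \ref{L:grad}, applied on the time interval $[S/2,3S/2]$, gives $\Gamma(u_S)\le C/(\Lambda r)^2$ on $B$. We fix $\Lambda$ so large that the oscillation of $u_S$ on $B$ is at most $1/2$. Then $|u_S-g|\ge1/4$ on $E_0$ or on $E_1$, and \eqref{cap} follows from Theorem \ref{T:vol}.

The rest is a standard maximal function and truncation argument; see \cite{HK}. Let $m$ be a median of $g$ on $B$, and let $y\in B$. By \eqref{cap} and doubling, we can compare $m$ with a median on $B(y,2r)$, and we can compare medians on any two consecutive balls $B(y,2^{1-i}r)$, $i\ge0$. Summing over $i$,
\[
|g(y)-m|^2\le Cr^2\sup_{\rho\le2\Lambda^2r}\operatorname{av}_{B(y,\rho)}\Gamma(g).
\]
With $B^*=B(x,3\Lambda^2r)$, the Vitali covering lemma then gives
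\[
\lambda^2\mu(\{y\in B:|g(y)-m|\ge\lambda\})\le Cr^2\int_{B^*}\Gamma(g)\,d\mu,\qquad\lambda>0.
\]
We apply this with $\lambda=2^i$ to the functions $\min((\pm(g-m)-2^i)_+,2^i)$, which have median $0$ on $B$, and we sum over $i\in\mathbb Z$. The result is the weak Poincar\'e inequality
\[
\int_B|g-m|^2d\mu\le Cr^2\int_{B^*}\Gamma(g)\,d\mu.
\]
Finally, consider a strongly local regular Dirichlet form whose intrinsic distance is complete and induces the topology. Doubling and a weak Poincar\'e inequality up to a given scale imply the strong Poincar\'e inequality and the parabolic Harnack inequality up to a comparable scale, with controlled constants (\cite{SC,St}; see also \cite[Section 9]{HK}). This completes the proof.
\end{proof}

\section{Operators of higher step}

It is shown in \cite[Section 6]{BBGM} that a H\"ormander operator satisfying the assumptions of Theorem \ref{T:old}, with $d_\tau$ Riemannian, has step at most two. The class considered here has no such restriction.

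Let $\alpha\ge2$ and $m\ge4\alpha$ be integers. On $\R^m_x\times\R^m_z$, with Lebesgue measure, consider the Baouendi--Grushin operator and the vertical form
\[
L=\Delta_x+|x|^{2\alpha}\Delta_z,\qquad\Gamma^Z(f)=|x|^{2\alpha-2}|\nabla_zf|^2.
\]
This is a H\"ormander operator of step $\alpha+1$ along $\{x=0\}$, and $d$ is complete. The planar analogue is treated in \cite{W} by a different curvature condition, which uses $\alpha$ vertical forms, the first of which is the one above.

\begin{theorem}\label{T:ex}
The operator $L$ satisfies $CD_\infty(0,m\alpha^{3/2},m\alpha^2,2m)$, so that $n=2m$ and $k=\sqrt\alpha$. Moreover:
\begin{enumerate}
\item $\mu(B(0,R))=cR^{\,n(1+k^2/2)}$. For $\alpha\ge10$ this exponent exceeds $D=n(1+3k/2)$.
\item No vertical form satisfying {\rm (H.2)} makes $L$ satisfy an inequality $CD_{\nu_0}(\rho_1,\rho_2,\kappa,n)$, whatever the parameters.
\end{enumerate}
\end{theorem}

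\begin{proof}
Let $r=|x|$. By continuity it is enough to check \eqref{CD} where $r>0$. The expression $\frac12LG(f)-G(f,Lf)$ is linear in the form $G$. For $G(f)=|\nabla_xf|^2$ it is at least
\[
|\nabla_x^2f|^2-2\alpha r^{2\alpha-1}|\nabla_xf|\,|\Delta_zf|.
\]
For $G(f)=a|\nabla_zf|^2$ with $a=r^{2\beta}$, it equals
\[
ar^{2\alpha}|\nabla_z^2f|^2+a\Big|\nabla_x\nabla_zf+\frac{\nabla a}a\otimes\nabla_zf\Big|^2+\beta(m-2-2\beta)r^{2\beta-2}|\nabla_zf|^2.
\]
We use $\beta=\alpha$ and $\beta=\alpha-1$, together with the inequalities
\begin{gather*}
|\nabla_x^2f|^2+r^{4\alpha}|\nabla_z^2f|^2\ge\frac{(Lf)^2}{2m},\\
\nu r^{4\alpha-2}|\nabla_z^2f|^2-2\alpha r^{2\alpha-1}|\nabla_xf|\,|\Delta_zf|\ge-\frac{m\alpha^2}\nu|\nabla_xf|^2.
\end{gather*}
Since $|\nabla_xf|^2=\Gamma(f)-r^2\Gamma^Z(f)$, we obtain
\[
Q_\nu(f)\ge\frac{(Lf)^2}{2m}-\frac{m\alpha^2}\nu\Gamma(f)+\Big[\frac{m\alpha^2r^2}\nu+\frac{\nu(\alpha-1)(m-2\alpha)}{r^2}\Big]\Gamma^Z(f).
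\]
The bracket is at least $2\alpha\sqrt{m(\alpha-1)(m-2\alpha)}\ge m\alpha^{3/2}$. This proves the curvature dimension inequality.

The dilation $(x,z)\mapsto(\lambda x,\lambda^{\alpha+1}z)$ multiplies $d$ by $\lambda$ and $\mu$ by $\lambda^{m(\alpha+2)}$, which gives (1).

For (2), suppose that $\tilde\Gamma$ is such a form, and let $\tilde Q_\nu=\Gamma_2+\nu\tilde\Gamma_2$. On $\{x=0\}$ we have $\Gamma(z_1)=\Gamma_2(z_1)=0$. Letting $\nu\to0$ in \eqref{CD} gives $\tilde\Gamma(z_1)=0$ there. Hypothesis (H.2) says that the symbol of $\tilde\Gamma$ is constant along the Hamiltonian flow of the symbol of $\Gamma$. The orbit that starts from the covector $dz_1$ at the point $(re_1,0)$ reaches $\{x=0\}$ with covector $dz_1-r^\alpha dx_1$, at a point where $|z|=O(r^{\alpha+1})$. Hence $\tilde\Gamma(z_1)=O(r^{2\alpha})$ at $(re_1,0)$ as $r\to0$.

For $f=x_1+\lambda z_1^2/2$ and $\nu\le1$ we then find, at this point,
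\begin{align*}
\tilde Q_\nu(f)&=\tilde Q_\nu(x_1)+\lambda\Big[2\nu\Gamma(z_1,\tilde\Gamma(x_1,z_1))-(\Gamma+\nu\tilde\Gamma)(x_1,|x|^{2\alpha})\Big]+\lambda^2r^{2\alpha}(\Gamma+\nu\tilde\Gamma)(z_1)\\
&=O(1)-2\alpha\lambda r^{2\alpha-1}(1+O(\nu))+O(\lambda^2r^{4\alpha}).
\end{align*}
Fix $\nu>0$ and $c>0$ small, and take $\lambda=cr^{-2\alpha-1}$. Then $\tilde Q_\nu(f)\to-\infty$ as $r\to0$, while $\Gamma(f)=1$. This contradicts \eqref{CD}.
\end{proof}

For these values of $n$ and $k$, the best exponent in Theorem \ref{T:vol} thus lies between $n(1+k^2/2)$ and $c(k)n^{1+k}$. In particular, no exponent $cn(1+k)$ with an absolute constant $c$ is possible. We leave open whether an exponent of the form $c(k)n$ is.

\section{Gromov's precompactness theorem}

Fix $\rho_1,\rho_2,\kappa,n,\nu_0$ and $R>0$. Let $\mathcal M$ be the class of spaces $(\M,d,\mu)$ as in Section 2 that have total mass $1$ and diameter at most $R$, and that satisfy $CD_{\nu_0}(\rho_1,\rho_2,\kappa,n)$ for some form $\Gamma^Z$. The precompactness theorem of \cite{BBGM} extends to this class, with the same proof.

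\begin{theorem}
The class $\mathcal M$ is precompact in the measured Gromov--Hausdorff topology.
\end{theorem}

\begin{proof}
By Theorem \ref{T:vol}, the members of $\mathcal M$ have a common doubling constant. A family of compact metric probability spaces with bounded diameters and a common doubling constant is precompact \cite[Chapter 27]{V}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} D. Bakry, \emph{L'hypercontractivit\'e et son utilisation en th\'eorie des semigroupes}, Lecture Notes in Math. 1581, Springer, 1994, 1--114.
\bibitem{BBG} F. Baudoin, M. Bonnefont, N. Garofalo, \emph{A sub-Riemannian curvature-dimension inequality, volume doubling property and the Poincar\'e inequality}, Math. Ann. 358 (2014), 833--860.
\bibitem{BBGM} F. Baudoin, M. Bonnefont, N. Garofalo, I. H. Munive, \emph{Volume and distance comparison theorems for sub-Riemannian manifolds}, arXiv:1211.0221.
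\bibitem{BG} F. Baudoin, N. Garofalo, \emph{Curvature-dimension inequalities and Ricci lower bounds for sub-Riemannian manifolds with transverse symmetries}, J. Eur. Math. Soc. 19 (2017), 151--219.
\bibitem{BGKT} F. Baudoin, E. Grong, K. Kuwada, A. Thalmaier, \emph{Sub-Laplacian comparison theorems on totally geodesic Riemannian foliations}, arXiv:1706.08489.
\bibitem{BW} F. Baudoin, J. Wang, \emph{Curvature dimension inequalities and subelliptic heat kernel gradient bounds on contact manifolds}, Potential Anal. 40 (2014), 163--193.
\bibitem{BY} F. Baudoin, G. Yang, \emph{Sub-Laplacian generalized curvature dimension inequalities on Riemannian foliations}, arXiv:2601.02035.
\bibitem{Ca} E. Calabi, \emph{An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. 25 (1958), 45--56.
\bibitem{Ch} J. Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999), 428--517.
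\bibitem{FP} C. Fefferman, D. H. Phong, \emph{Subelliptic eigenvalue problems}, Conference on harmonic analysis in honor of Antoni Zygmund, Wadsworth, 1983, 590--606.
\bibitem{GT} E. Grong, A. Thalmaier, \emph{Curvature-dimension inequalities on sub-Riemannian manifolds obtained from Riemannian foliations, Parts I and II}, arXiv:1408.6873 and arXiv:1408.6872.
\bibitem{HK} P. Haj\l asz, P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000), no. 688.
\bibitem{HE} S. W. Hawking, G. F. R. Ellis, \emph{The large scale structure of space-time}, Cambridge University Press, 1973.
\bibitem{NSW} A. Nagel, E. M. Stein, S. Wainger, \emph{Balls and metrics defined by vector fields I}, Acta Math. 155 (1985), 103--147.
\bibitem{OR} O. A. Oleinik, E. V. Radkevich, \emph{Second order equations with nonnegative characteristic form}, Plenum Press, 1973.
\bibitem{SC} L. Saloff-Coste, \emph{Parabolic Harnack inequality for divergence form second order differential operators}, Potential Anal. 4 (1995), 429--467.
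\bibitem{St} K.-T. Sturm, \emph{Analysis on local Dirichlet spaces III. The parabolic Harnack inequality}, J. Math. Pures Appl. 75 (1996), 273--297.
\bibitem{V} C. Villani, \emph{Optimal transport, old and new}, Springer, 2009.
\bibitem{W} F.-Y. Wang, \emph{Generalized curvature condition for subelliptic diffusion processes}, arXiv:1202.0778.
\end{thebibliography}

\end{document}
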